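# Anti-Poisson involutions of Kleinian singularities: a short proof of Hu's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu classified the anti-Poisson involutions of Kleinian singularities, lifted them to the minimal resolution through quiver varieties, and determined the scheme-theoretic preimages of their fixed loci. We give a short proof of these results. One equivariant construction gives the quiver involution in every type. The preimages are all read off from the resolution of $xy=z^p$. In types $D$ and $E$ their multiplicities are given by a single linear formula.

## 1. The theorem

Let $V=\mathbb C^2$ have coordinates $u,v$ and symplectic form $\omega=du\wedge dv$. Let $\Gamma\subset SL(V)$ be a nontrivial finite subgroup, let $X=V/\Gamma$, and let $\pi:Y\to X$ be the minimal resolution.

An *anti-Poisson involution* is a graded involution $\theta$ of $\mathbb C[X]$ that reverses the Poisson bracket. Conjugacy always means conjugacy by graded Poisson automorphisms. The fixed scheme $X^\theta$ has ideal $J=(\theta h-h: h\in\mathbb C[X])$, and its preimage $Z=\pi^{-1}(X^\theta)$ has ideal $J\mathcal O_Y$. A *cusp* is a plane curve $a^r=b^s$ with coprime $r,s\ge2$.

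**Theorem** (Hu [Hu, Theorem 1.3, Propositions 1.1, 1.2, 1.4, and §§5–9]).

**(a)** *Each $\theta$ has a unique lift $\tilde\theta$ to $Y$, and $\tilde\theta$ is an anti-symplectic involution. When $Y$ is realised as a quiver variety, $\tilde\theta$ is induced by a linear anti-symplectic involution of the space of quiver representations.*

**(b)** *There are finitely many conjugacy classes of $\theta$. They are listed in Propositions 3 and 5.*

**(c)** *The scheme $X^\theta$ is reduced. It is either the origin or a union of copies of $\mathbb A^1$ and cusps that meet only at the origin.*

**(d)** *The scheme $Z$ is a divisor. Its components are the exceptional curves and the strict transforms of the curves in $X^\theta$. These strict transforms are disjoint copies of $\mathbb A^1$. Each has multiplicity one and meets the exceptional set in one point, transversally to each exceptional curve through that point. Their positions, all multiplicities, and the fixed locus of $\tilde\theta$ are given in Propositions 3 and 6.*

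*If $J$ is principal, the vector of exceptional multiplicities is $\mathcal C^{-1}b$. Here $\mathcal C$ is the Cartan matrix, and $b_i$ counts the strict transforms meeting the $i$-th exceptional curve.*

### Previous work

Hu's proof is the only proof of the whole theorem that I know. It classifies the involutions using explicit Poisson brackets and constructs the quiver lifts in twelve cases. In types $D_n$ and $E_6$, identifying the lifts requires presenting $\mathbb C[X]$ by traces of cycles and deriving identities among those traces. The preimages are then found from Nakajima's description of the exceptional curves by rank conditions, followed by a linear system in each case.

Several parts have other treatments.

- Catanese [Ca] classified involutions of rational double points analytically.
- When $X/\theta$ is smooth, the preimage can be computed type by type from the canonical resolution of a double cover [BHPV, III.7].
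- Bhaduri et al. [B+] computed the fixed loci in $Y$ for several reflection groups, using ideals in the Hilbert scheme and computer algebra.
- The action of the normaliser of $\Gamma$ on the exceptional curves is studied by Szendrői [Sz, §2] and, in detail, by Iwasaki [Iw, §4].

### What is new

The contribution is the proof, which rests on two simplifications.

1. In Kronheimer's form of the quiver construction, a matrix inducing $\theta$ acts on all the data. This proves (a) with no classification and no generators of $\mathbb C[X]$.
2. Hu observes that explicit charts handle type $A$, but that the analogous computations in other types are not manageable [Hu, Remark 5.11]. After one blow-up of $V$, the type $A$ charts suffice in types $D$ and $E$ too. In these charts the involution is diagonal, and the equation of $Z$ is a monomial times a unit.

This gives the closed formula (4) for the multiplicities. It also shows that $Z$ is reduced in type $A_{2m}$, case II, where [Hu] states generic reducedness.

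The background facts are classical and are stated below as (Q), (T) and (K). The construction in Lemma 4 is also classical; see [La]. No result of [Hu] is used. Hu's further comparison with real forms of Lie algebras is a separate result and is not treated here.

## 2. The lift

The following standard lemma is proved by the same covering argument as [Hu, Proposition 3.6].

**Lemma 1.** *Every graded automorphism of $X$ is induced by some $g\in GL(V)$ normalising $\Gamma$, unique modulo $\Gamma$. It is Poisson exactly when $\det g=1$, and anti-Poisson exactly when $\det g=-1$.*

*Proof.* The group $\Gamma$ acts freely on the simply connected space $V\setminus0$. So the automorphism lifts to a biholomorphism $g$ of $V\setminus 0$, and its lifts form the coset $g\Gamma=\Gamma g$.

For $\lambda\in\mathbb C^*$, the map $\lambda^{-1}g\lambda$ is again a lift. It depends continuously on $\lambda$, so it equals $g$. The components of $g$ are therefore holomorphic sections of $\mathcal O_{\mathbb P(V)}(1)$, that is, linear forms. Finally, $g^*\omega=(\det g)\,\omega$. ∎

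Thus $\theta$ is induced by a matrix $g$ with $\det g=-1$ and $g^2\in\Gamma$. Put $G=\Gamma\cup g\Gamma$, a finite group.

Let $\rho_0=\mathbf 1,\rho_1,\dots,\rho_n$ be the irreducible representations of $\Gamma$, of dimensions $\delta_i$. Let $P=\bigoplus_i\mathbb C^{\delta_i}\otimes\rho_i$ be the regular representation, and put $\Lambda=\bigwedge^2V$. Define
$$M=\big((\operatorname{End}P\otimes V)\oplus P\oplus(P^*\otimes\Lambda)\big)^\Gamma,\qquad H=\operatorname{Aut}_\Gamma P=\prod_i GL_{\delta_i}.$$
Decomposing $P$ identifies $M$ with the representation space of the doubled affine Dynkin quiver, with dimension vector $\delta$ and a one-dimensional framing at the vertex $0$. A detailed dictionary is in [Pa, §2].

Write the points of $M$ as $(B,l,k)$, and let $B_1,B_2\in\operatorname{End}P$ be the coordinates of $B$. The symplectic form and the moment map are
$$\Omega\big((B,l,k),(B',l',k')\big)=\operatorname{tr}(B\wedge B'+lk'-l'k)\in\Lambda,$$
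$$\mu(B,l,k)=B\wedge B+lk\in\operatorname{End}P\otimes\Lambda.$$
Under the standard identification $\Lambda\cong\mathbb C$, we have $B\wedge B'=B_1B_2'-B_2B_1'$. A point is *stable* if $l$ generates $P$ under $B_1,B_2$.

> **(Q)** ([Kr], [IN], [Na, Chapter 4].) On $\mu^{-1}(0)$ the operators $B_1,B_2$ commute, and their joint spectrum is a $\Gamma$-orbit in $V$. The resulting map $\mu^{-1}(0)^{\rm stable}/H\to X$ is the minimal resolution.

**Proof of (a).** We first extend the action of $\Gamma$ on $\bigoplus_i\rho_i$ to $G$. Conjugation by $g$ permutes the $\rho_i$ by a permutation $\tau$ with $\tau^2=1$.

- If $\tau i\ne i$, then $\rho_i\oplus\rho_{\tau i}$ is the restriction of $\operatorname{Ind}_\Gamma^G\rho_i$.
- If $\tau i=i$, choose $A$ with $A\rho_i(\gamma)A^{-1}=\rho_i(g\gamma g^{-1})$ for all $\gamma\in\Gamma$. By Schur's lemma we can rescale $A$ so that $A^2=\rho_i(g^2)$. Let $g$ act by $A$, taking $A=1$ on $\rho_0$.

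Since $\delta_{\tau i}=\delta_i$, this makes $P$ a $G$-module. Hence $G/\Gamma$ acts on $M$. Let $\Theta$ be the linear involution given by $g$.

The maps $\Omega$ and $\mu$ are $G$-equivariant, and $g$ acts on $\Lambda$ by $-1$. So $\Theta$ is anti-symplectic and preserves $\mu^{-1}(0)$. It also normalises $H$.

On the pair $(B,l)$, the map $\Theta$ is a change of basis in $P$ followed by the linear substitution $g$ in $(B_1,B_2)$. It therefore preserves stability and moves the joint spectrum by $g$. By (Q), it descends to an anti-symplectic involution $\tilde\theta$ of $Y$ with $\pi\tilde\theta=\theta\pi$. The lift is unique because $\pi$ is birational. ∎

**Remark (the formula on arrows).** In types $D$ and $E$ the affine diagram is a tree. Choose a $\tau$-invariant orientation, for example the one pointing away from $0$. By construction $\Theta(B)_a=c_aB_{\tau a}$ for scalars $c_a$, and $c_ac_{a^*}=-1$ because $\Theta$ is anti-symplectic. On a tree, scalars at the vertices other than $0$ can be used to make $c_a=-1$ on every positively oriented arrow. This gives Hu's formula
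$$\tilde\theta[B_a,B_{a^*},l,k]=[-B_{\tau a},B_{(\tau a)^*},l,-k].$$
In type $A$, the operators $B_1$ and $B_2$ consist of the arrows in the two directions around the cycle. A diagonal $g$ rescales them, and an antidiagonal $g$ exchanges them and reflects the cycle.

The rest of the proof does not use quivers.

## 3. The local model and type $A$

For $N\ge1$, the quotient of $\mathbb C^2$ by $\{\operatorname{diag}(\zeta,\zeta^{-1}):\zeta^N=1\}$ is
$$X_N=\{xy=z^N\},\qquad x=u^N,\quad y=v^N,\quad z=uv.$$

> **(T)** (The toric resolution; see [Fu, Chapter 2].) The minimal resolution $Y_N$ of $X_N$ is covered by affine planes $U_j$, for $0\le j<N$, with coordinates $\xi_j,\eta_j$ such that
> $$z=\xi_j\eta_j,\qquad x=\xi_jz^j,\qquad y=\eta_jz^{N-1-j}.\tag{1}$$
> The divisor of $z$ is a chain $D_0+\dots+D_N$. In $U_j$ we have $D_j=\{\eta_j=0\}$ and $D_{j+1}=\{\xi_j=0\}$. The ends $D_0$ and $D_N$ map isomorphically onto the $x$-axis and the $y$-axis. The other $D_j$ are the exceptional curves.

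Formula (1) gives
$$\operatorname{ord}_{D_j}x=j,\qquad \operatorname{ord}_{D_j}y=N-j,\qquad N\,du\wedge dv=\frac{dx\wedge dz}{x}=d\xi_j\wedge d\eta_j.\tag{2}$$

For $\varepsilon=\pm1$, define involutions of $X_N$ by
$$\sigma_\varepsilon(x,y,z)=(\varepsilon x,\,(-1)^N\varepsilon y,\,-z),\qquad \kappa(x,y,z)=(y,x,z).$$

**Lemma 2.** *The lift of $\sigma_\varepsilon$ preserves every $D_j$. Its fixed locus is the union of those $D_j$ with $(-1)^j=\varepsilon$.*

*Proof.* By (1), it acts on $U_j$ by $(\xi_j,\eta_j)\mapsto\varepsilon(-1)^j(\xi_j,-\eta_j)$. ∎

**Proposition 3.** *Let $X=X_N$ with $N\ge2$, and put $m=\lfloor N/2\rfloor$. The table lists the conjugacy classes, with Hu's labels. The only repetition is that $\kappa$ and $\sigma_+$ are conjugate when $N=2$.*

| $N$ | $\theta$ | $J$ | $X^\theta$ | $Z$ |
|---|---|---|---|---|
| even | $\kappa$ (I) | $(x-y)$ | $x=y=\pm z^m$ | $L_++L_-+\sum_j\min(j,N-j)D_j$ |
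| odd | $\kappa$ (I) | $(x-y)$ | the cusp $x^2=z^N$ | $L+\sum_j\min(j,N-j)D_j$ |
| even | $\sigma_+$ (II) | $(z)$ | the $x$- and $y$-axes | $D_0+\dots+D_N$ |
| odd | $\sigma_+$ (II) | $(y,z)$ | the $x$-axis | $D_0+\dots+D_{N-1}$ |
| even | $\sigma_-$ (III) | $(x,y,z)$ | the origin | $D_1+\dots+D_{N-1}$ |

*Here $L_\pm=\{\xi_m=\pm1\}$ and $L=\{\xi_m=\eta_m\}$ are lines in $U_m$. Thus $L_\pm$ meet only $D_m$, while $L$ passes through $D_m\cap D_{m+1}$. The lift of $\kappa$ sends $D_j$ to $D_{N-j}$, and its fixed locus is $L_+\cup L_-$ or $L$. The lifts of $\sigma_\pm$ are described by Lemma 2.*

*Proof. Classification.* If $N\ge3$, then $g$ permutes the two eigenlines of $\Gamma$, so it is diagonal or antidiagonal. If $N=2$, the normaliser contains $SL(V)$, and we can diagonalise the finite-order matrix $g$.

The matrix $\operatorname{diag}(\alpha,-\alpha^{-1})$ induces an involution exactly when $\varepsilon=\alpha^N$ is $\pm1$, and it then induces $\sigma_\varepsilon$. An antidiagonal matrix of determinant $-1$ is conjugate, by a diagonal element of $SL(V)$, to the swap $u\leftrightarrow v$. The swap induces $\kappa$.

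For odd $N$, the map $(u,v)\mapsto(v,-u)$ conjugates $\sigma_-$ to $\sigma_+$. For $N=2$, diagonalising the swap conjugates $\kappa$ to $\sigma_+$. In the five rows, the $(-1)$-eigenspace of $\theta$ on the cotangent space $\langle x,y,z\rangle$ has degrees $(N)$, $(N)$, $(2)$, $(2,N)$ and $(2,N,N)$. This excludes any further conjugacies. The columns $J$ and $X^\theta$ are immediate, and each $X^\theta$ is reduced.

*The preimage for $\sigma_\varepsilon$.* The ideal $J$ contains $z$, whose divisor is $D_0+\dots+D_N$. By (1), $z$ divides $x$ on every chart except $U_0$, where $(x,z)=(\xi_0)$. So adding $x$ to the ideal removes exactly $D_0$. In the same way, adding $y$ changes the ideal only on $U_{N-1}\neq U_0$ and removes exactly $D_N$.

*The preimage for $\kappa$.* By (2), $x-y$ has order $\min(j,N-j)$ along $D_j$ whenever $2j\ne N$. On $U_m$ we have
$$x-y=\begin{cases}\xi_m^{m-1}\eta_m^m(\xi_m^2-1),&N=2m,\\ (\xi_m\eta_m)^m(\xi_m-\eta_m),&N=2m+1.\end{cases}$$
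This gives the remaining multiplicity and exhibits the lines. They map finitely onto the components of $X^\kappa$, so they are the whole strict transforms.

By (2), the lift sends $D_j$ to $D_{N-j}$. For odd $N$, its only fixed point on the exceptional set is therefore $D_m\cap D_{m+1}$. For even $N$, such fixed points lie on $D_m$, where the lift acts by $\xi_m=x/z^m\mapsto y/z^m=\xi_m^{-1}$. In both cases the fixed locus is the union of the stated lines. ∎

## 4. Types $D$ and $E$

> **(K)** (Klein [Kl]; see [La].) Let $\Gamma$ be noncyclic. Then $-1\in\Gamma$, and the Galois cover $\mathbb P(V)\to C:=\mathbb P(V)/\Gamma\cong\mathbb P^1$ has three branch points. The ring $\mathbb C[X]$ has homogeneous generators $f_1,f_2,f_3$ with one relation, as follows.

| Type | Branching orders | Relation | $\tfrac12\deg f_i$ |
|---|---|---|---|
| $D_n$ | $2,2,n-2$ | $f_1^{n-1}+f_1f_2^2+f_3^2$ | $2,\ n-2,\ n-1$ |
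| $E_6$ | $2,3,3$ | $f_1^4+f_2^3+f_3^2$ | $3,4,6$ |
| $E_7$ | $2,3,4$ | $f_1^3f_2+f_2^3+f_3^2$ | $4,6,9$ |
| $E_8$ | $2,3,5$ | $f_1^5+f_2^3+f_3^2$ | $6,10,15$ |

For $c\in C$, let $p=p_c$ be the branching order, with $p_c=1$ at unbranched points. Choose a line $\ell\subset V$ over $c$. Choose linear coordinates $u,v$ such that $\omega=du\wedge dv$, $\ell=\{u=0\}$, and the stabiliser $\Gamma_\ell$ is diagonal. Then $\Gamma_\ell=\{\operatorname{diag}(\zeta,\zeta^{-1}):\zeta^{2p}=1\}$. Put
$$s=u/v,\quad t=v^2,\qquad x=s^p,\quad y=t^p,\quad z=st=uv.\tag{3}$$

**Lemma 4.** *There is a morphism $Y\to C$, equivariant for the normaliser of $\Gamma$, with an exceptional section that we also call $C$. The functions (3) identify the preimage of a small disc around $c$ with the part of $Y_p$ where $|x|$ is small. Under this identification $C$ is $D_0$, and $x$ is a local coordinate on $C$ at $c$.*

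*Proof.* The surface $T=(\operatorname{Bl}_0V)/\{\pm1\}$ is a line bundle over $\mathbb P(V)$, with base coordinate $s$ and fibre coordinate $t$ near $\ell$. The quotient $T/\Gamma$ maps to $C$. It also maps properly and birationally to $X$, contracting exactly the zero section $C$.

The group $\Gamma_\ell$ acts by $(s,t)\mapsto(\zeta^2s,\zeta^{-2}t)$. So over a small disc around $c$, the surface $T/\Gamma$ is the part of $X_p$ where $|x|$ is small.

Resolve the three singular points of $T/\Gamma$ minimally, which replaces each $X_p$ by $Y_p$. By (2), the form
$$\omega=\tfrac12\,ds\wedge dt=\tfrac1{2p}\,d\xi_j\wedge d\eta_j$$
has no zeros or poles on the resulting smooth surface. By adjunction this surface contains no $(-1)$-curve, so it is $Y$. Every step is equivariant for the normaliser. ∎

Write $D_1^c,\dots,D_{p_c}^c$ for the components of the fibre over $c$, numbered outward from $C$. The exceptional set consists of $C$ and the three arms $D_1^c,\dots,D_{p_c-1}^c$. The last component $L_c:=D^c_{p_c}\cong\mathbb A^1$ is the strict transform of the image of $\ell$ in $X$.

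For an anti-Poisson involution $\theta$, put $\varepsilon=+1$ if $\theta$ acts trivially on $C$, and $\varepsilon=-1$ otherwise.

**Proposition 5.** *The conjugacy classes are represented, without repetition, by the sign changes $f\mapsto-f$ of a single generator $f\in\{f_1,f_2,f_3\}$ in which the relation is even. Put $d=\frac12\deg f$.*

- *In every type there is one class with $d$ odd. It has $\varepsilon=+1$.*
- *In types $D_n$ and $E_6$ there is one further class, with $d$ even and $\varepsilon=-1$. It exchanges two branch points of equal order. Its fixed points on $C$ are the third branch point and one unbranched point.*

*Proof.* We claim that $\theta$ is determined by its permutation of the branch points. Suppose that $\theta$ and $\theta'$ induce the same permutation. Then $\theta^{-1}\theta'$ is induced by some $h\in SL(V)$ that fixes three points of $C$, and hence all of $C$. So $h$ acts on $\mathbb P(V)$ as a deck transformation. This gives $h\in\pm\Gamma=\Gamma$ and proves the claim.

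The permutation is the identity or a transposition of two points of equal order. There is no such transposition in types $E_7$ and $E_8$, and there is exactly one in the other types except $D_4$.

In type $D_4$, suppose that $\theta$ and $\theta'$ induce different transpositions. The Poisson automorphism $\theta\theta'$ then induces a $3$-cycle. A suitable power of it conjugates the first transposition to the second, and so conjugates $\theta$ to $\theta'$ by the claim. Thus in every type there is at most one class for each value of the conjugacy invariant $\varepsilon$.

It remains to realise these classes. The scalar matrix $\sqrt{-1}$ has determinant $-1$ and acts trivially on $C$. It negates the generators of odd half-degree, and there is exactly one of these.

In types $D_n$ and $E_6$, the other sign change fixes a point of $X\setminus0$. So it is induced by a matrix $g\ne1$ fixing a nonzero vector. Then $g^2\in\Gamma$ also fixes that vector, so $g^2=1$ and $\det g=-1$. This sign change is therefore anti-Poisson. By the claim it induces a transposition. Its action on $C\cong\mathbb P^1$ is then a nontrivial involution, which has exactly two fixed points. ∎

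For these representatives $J=(f)$. Setting $f=0$ in the relation gives the plane curves $X^\theta$:
$$\begin{aligned}D_n&:\quad f_1(f_1^{n-2}+f_2^2)\ \text{ and }\ f_1^{n-1}+f_3^2, & E_7&:\quad f_2(f_1^3+f_2^2),\\ E_6&:\quad f_2^3+f_3^2\ \text{ and }\ f_1^4+f_2^3, & E_8&:\quad f_1^5+f_2^3.\end{aligned}$$
These polynomials are squarefree. Their irreducible factors define copies of $\mathbb A^1$ and cusps, meeting only at the origin.

**Proposition 6.** *The lift sends $D_j^c$ to $D_j^{\theta c}$. Its fixed locus consists of the curves $D_j^c$ with $\theta c=c$ and $(-1)^j=\varepsilon$, together with $C$ if $\varepsilon=+1$.*

*Put $e_c=1$ if $\theta c=c$ and $(-1)^{p_c}=\varepsilon$, and put $e_c=0$ otherwise. Then*
$$\boxed{\,Z=d\,C+\sum_{c\in C}\ \sum_{j=1}^{p_c}\frac{(p_c-j)\,d+j\,e_c}{p_c}\;D_j^c\,}\tag{4}$$
*So along each fibre the multiplicities run linearly from $d$ on $C$ to $e_c$ on $L_c$.*

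*Proof.* The first assertion follows from the equivariance in Lemma 4. In particular, all fixed points lie over fixed points of $C$.

Let $\theta c=c$, and choose the representative $g$ so that $g\ell=\ell$. The finite group $\langle\Gamma_\ell,g\rangle$ preserves a complement to $\ell$. So we may take the coordinates in (3) with $g=\operatorname{diag}(\alpha,-\alpha^{-1})$.

Then $g$ negates $z=uv$ and multiplies $x$ by a constant. This constant is $\varepsilon$, because $x$ is a local coordinate on $C$ at $c$. So $g$ acts on the local model as $\sigma_\varepsilon$, and Lemma 2 gives the fixed locus. In particular, for every $c\in C$, the curve $L_c$ is pointwise fixed exactly when $e_c=1$.

We have $Z=\operatorname{div}(\pi^*f)$. The zero set of the binary form $f$ is a union of lines, so $Z$ is supported on $C$ and on fibres.

Fix any $c\in C$. The scheme $X^\theta=\{f=0\}$ is reduced, and $V\setminus0\to X$ is étale. Hence $f$ vanishes along $\ell$ to order exactly $e_c$. By homogeneity,
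$$f=v^{2d}f(s,1)=t^d s^{e_c}h(s),\qquad h(0)\neq0.$$
Thus $f^p=y^dx^{e_c}h(s)^p$. The last factor is $\Gamma_\ell$-invariant, so it is a polynomial in $x$ with nonzero constant term. It is therefore a unit near the fibre. Now (2) gives
$$p\operatorname{ord}_{D_j}f=(p-j)\,d+j\,e_c\qquad(0\le j\le p),$$
which is (4). ∎

For comparison with [Hu, §§6–9], here are the values of (4). Each bracket lists the nonzero multiplicities in one fibre, starting next to $C$. The letter $L$ denotes an affine line of multiplicity one.

| Case in [Hu] | $f$ | $\varepsilon$ | Multiplicity of $C$ | Fibres |
|---|---|---|---|---|
| $D_n$, $n$ even, I | $f_3$ | $+$ | $n-1$ | $(\frac n2,L),\ (\frac n2,L),\ (n-2,\dots,2,L)$ |
| $D_n$, $n$ even, II | $f_2$ | $-$ | $n-2$ | $(\frac{n-2}2),\ (\frac{n-2}2),\ (n-3,\dots,1),\ (L)$ |
| $D_n$, $n$ odd, I | $f_2$ | $+$ | $n-2$ | $(\frac{n-1}2,L),\ (\frac{n-1}2,L),\ (n-3,\dots,1)$ |
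| $D_n$, $n$ odd, II | $f_3$ | $-$ | $n-1$ | $(\frac{n-1}2),\ (\frac{n-1}2),\ (n-2,\dots,2,L),\ (L)$ |
| $E_6$, I | $f_1$ | $+$ | $3$ | $(2,L),\ (2,1),\ (2,1)$ |
| $E_6$, II | $f_3$ | $-$ | $6$ | $(3),\ (4,2),\ (4,2),\ (L)$ |
| $E_7$ | $f_3$ | $+$ | $9$ | $(5,L),\ (6,3),\ (7,5,3,L)$ |
| $E_8$ | $f_3$ | $+$ | $15$ | $(8,L),\ (10,5),\ (12,9,6,3)$ |

## 5. End of the proof

Part (a) was proved in §2. Parts (b) and (c) follow from Propositions 3 and 5 and the equations displayed after Proposition 5.

The description of $Z$ in (d) follows from Propositions 3 and 6. In type $A$ the strict transforms are the explicit disjoint lines of Proposition 3. In types $D$ and $E$ they are ends $L_c$ of distinct fibres. In both cases the charts (1) show that their intersections with the exceptional curves are transversal.

Finally, suppose that $J$ is principal, and let $a$ be the vector of exceptional multiplicities. Then $Z$ has degree zero on every exceptional curve. The intersection matrix of these curves is $-\mathcal C$, so $b-\mathcal Ca=0$. ∎

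## References

- **[B+]** A. Bhaduri, Y. Davidov, E. Faber, K. Honigs, P. McDonald, C. E. Overton-Walker, D. Spence, *An explicit derived McKay correspondence for some complex reflection groups of rank two*, arXiv:2412.17937.
- **[BHPV]** W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.
- **[Ca]** F. Catanese, *Automorphisms of rational double points and moduli spaces of surfaces of general type*, Compositio Math. 61 (1987), 81–102.
- **[Fu]** W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
- **[Hu]** M. Hu, *On certain Lagrangian subvarieties in minimal resolutions of Kleinian singularities*, arXiv:2504.08717.
- **[IN]** Y. Ito, I. Nakamura, *Hilbert schemes and simple singularities*, in *New Trends in Algebraic Geometry*, Cambridge University Press, 1999.
- **[Iw]** K. Iwasaki, *Equivariant linearization and rotation domains on K3 surfaces*, arXiv:2510.16303.
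- **[Kl]** F. Klein, *Vorlesungen über das Ikosaeder und die Auflösung der Gleichungen vom fünften Grade*, Teubner, 1884.
- **[Kr]** P. B. Kronheimer, *The construction of ALE spaces as hyper-Kähler quotients*, J. Differential Geom. 29 (1989), 665–683.
- **[La]** K. Lamotke, *Regular Solids and Isolated Singularities*, Vieweg, 1986.
- **[Na]** H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, American Mathematical Society, 1999.
- **[Pa]** R. Paegelow, *The fixed point locus of the smooth Jordan quiver variety under the action of the finite subgroups of $\mathrm{SL}_2(\mathbb C)$*, arXiv:2407.01114.
- **[Sz]** B. Szendrői, *Artin group actions on derived categories of threefolds*, arXiv:math/0210121.
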